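# Subexponential Algorithms for Crossing Number and 1-Planarity

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the problem of drawing an $n$-vertex graph with at most $k$ crossings, and solve it deterministically in time $n^{O(\sqrt{k\log k})}$. This is $2^{o(k)}$ once $k\ge\log^{2+\varepsilon}n$, and it gives the crossing number of any $m$-edge graph in time $2^{O(m\log^{3/2}m)}$. The same algorithm tests 1-planarity in time $2^{O(\sqrt n\log^{3/2}n)}$ for 3-connected graphs and for graphs of bounded degree. For the crossing number, the square root cannot be replaced by a smaller power of $k$ unless 3SAT with $M$ clauses can be solved in time $2^{M^{1-\Omega(1)}}$.

## 1 Introduction

The *crossing number* of a graph is the least number of crossings in a drawing of it, and a graph is *1-planar* if it has a drawing in which no edge is crossed twice. Computing the crossing number is NP-hard [10], as is testing 1-planarity [13, 19], even for a planar graph with one extra edge [3]. Bannister, Cabello, and Eppstein [1] began the study of exact and parameterized algorithms for 1-planarity. They proved it fixed-parameter tractable for vertex cover number, tree-depth, and cyclomatic number, each time by passing a kernel to an algorithm that takes time $2^{O(n)}$. They also showed that it stays hard for bounded bandwidth. Gima, Kobayashi, and Okada [12] extended the hardness to feedback vertex set number two and to pathwidth four.

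With so little to be gained from the structure of the graph, it is natural to measure complexity by the number $k$ of crossings in the drawing. Grohe [14] showed that the crossing number is fixed-parameter tractable in $k$, and conjectured that time $2^{O(k)}n$ suffices. After improvements in [17, 6], the best published bound we know of is $2^{O(k\log k)}n$, by Lokshtanov, Panolan, Saurabh, Sharma,ue, and Zehavi [20]. Finding a 1-planar drawing with at most $k$ crossings is also fixed-parameter tractable [23], in time $2^{\mathrm{poly}(k)}n^2$ [5]. All of these bounds are at least exponential in $k$. Many problems on planar graphs need only a square root in the exponent, and a drawing is a planar object, so one may hope for the same here.

In this paper we obtain such a bound for the crossing number of arbitrary graphs: a drawing with at most $k$ crossings can be found in time $n^{O(\sqrt{k\log k})}$ (Theorem 2). For $k\ge\log^{2+\varepsilon}n$ this is faster than the algorithm of [20], and than the bound conjectured by Grohe. For smaller $k$ the fixed-parameter algorithm can be faster. An appendix shows that the exponent $1/2$ cannot be lowered without a corresponding speedup for 3SAT.

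The algorithm also allows a limit on the number of crossings of each edge, provided that no two vertices split a block of the graph into many parts (Theorem 1). For 3-connected graphs and graphs of bounded degree, this lowers the time for testing 1-planarity from $2^{O(n)}$ to $2^{O(\sqrt n\log^{3/2}n)}$. We do not obtain this bound for 1-planarity of all graphs.

Our starting point is the exact algorithm of [1]. It guesses a closed curve that splits the unknown drawing evenly, and then tries all ways of distributing the edges between the two sides. Guessing a separator of an unknown solution is also the method of Marx and Pilipczuk [21] for planar facility location. Two difficulties remain: the curve may have to pass through far more than $\sqrt k$ vertices, and distributing the edges takes exponential time. We address both with a single spanning tree, computed in advance. The curve consists of about $\sqrt k$ paths of this tree, so it has a short description. The tree has low degrees, so few of the parts left by the curve contain crossings. Such a tree fails to exist only when many parts are attached to the same two vertices, and we show that nearly all of those parts can be drawn in a fixed order.

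## 2 Capacities and bridges

Input graphs are simple, and we draw them on the sphere. No edge passes through a vertex or crosses itself, and no three edges share a crossing. The *planarization* of a drawing has a new vertex at each crossing.

An *instance* is a graph $G$ with a *capacity* in $\{0,1,2,\dots,\infty\}$ on each edge. A drawing is *valid* if no edge is crossed more often than its capacity. We write $\mathrm{cr}(G)$ for the least number of crossings in a valid drawing, and call a valid drawing that attains it *optimal*. An edge of capacity zero is *uncrossable*. An instance is *free* if every capacity is $0$ or $\infty$.

A *bridge* of a subgraph $H$ is either an edge outside $H$ with both ends in $H$, or a component of $G-V(H)$ together with its incident edges. Its vertices in $H$ are its *attachments*. The bridges of a pair $\{u,v\}$ are those of the edgeless graph on $u$ and $v$. For $p\ge2$, a graph is *$p$-bounded* if no two vertices of a block have more than $p$ bridges in that block. Thus 3-connected graphs are 2-bounded, and graphs of maximum degree $\Delta\ge 2$ are $\Delta$-bounded. Blocks can be drawn independently, so from now on $G$ is 2-connected.

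To *prepare* an instance for a budget $k$, replace each edge of capacity $c$ by a path of $2c'+2$ edges, where $c'=\min(c,k)$. The edges in positions $2,4,\dots,2c'$ get capacity $1$ if $c$ is finite and $\infty$ otherwise. The other edges are uncrossable. This preserves 2-connectivity, freeness, and $p$-boundedness. It also preserves whether $\mathrm{cr}(G)\le k$, and if so the value of $\mathrm{cr}(G)$.

In a prepared instance, vertices of degree at least three are nonadjacent, and the crossable edges form a matching on vertices of degree two. Given an optimal drawing with at most $k$ crossings, we can slide the subdivision vertices along the original edges until no edge is crossed twice.

**Lemma 1.** *In a drawing of $G$, let $S$ be a nonempty set of vertices. Take $q$ disjoint connected subgraphs of $G-S$, each together with edges to at least two vertices of $S$, its attachments. Say that two of them conflict if they cross each other, or if both have exactly the same two attachments. If at most $K$ pairs conflict, then $q^2\le5|S|(q+2K)$, and hence $q\le5|S|+\sqrt{10K|S|}$.*

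*Proof.* In a conflict-free subfamily, planarize each member and contract it, apart from its attachments, to a point. The result is a planar bipartite graph. By Euler's formula, at most $2|S|$ members have three or more attachments, and at most $3|S|$ have two. By Turán's theorem, some conflict-free subfamily has at least $q^2/(q+2K)$ members. ∎

The attachments of a bridge of a cycle $C$ divide $C$ into *segments*. Two bridges *avoid* each other if all attachments of one lie in a single segment of the other. This relation is symmetric. If $C$ is uncrossed, two bridges that lie on the same side of $C$ and do not cross each other must avoid each other [2, §10.4].

A *cut* of $G$ consists of two choices.

- We choose a cyclic sequence of disjoint paths of $G$, with at least two vertices in total. Joining consecutive paths by new two-edge paths closes them into a cycle $C$.
- We choose some bridges of $C$, called *named*, and give each a side, $1$ or $2$.

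The cut is *feasible* if $C\cup B$ is planar for every unnamed bridge $B$, and the unnamed bridges can be given sides so that each avoids all other bridges on its side. This is a planarity test and a 2-coloring problem, so it can be decided in polynomial time.

For $i=1,2$, the instance $G_i$ consists of $C$, the named bridges of side $i$, and a new vertex adjacent to all of $C$. The edges of the resulting wheel are uncrossable. Each $G_i$ is 2-connected, and is free if $G$ is.

A cut *fits* a drawing if the new paths can be added to the drawing so that $C$ is uncrossed, every named bridge lies on its given side of $C$, and every crossed edge belongs to a named bridge.

**Lemma 2.** *(a) For a feasible cut, valid drawings of $G_1$ and $G_2$ can be combined in polynomial time into a valid drawing of $G$ with no more crossings than they have together.*

*(b) If a cut fits a valid drawing with $k_i$ crossings on side $i$, then it is feasible and $\mathrm{cr}(G_i)\le k_i$. If also $k_1,k_2>0$ and $G$ is $p$-bounded, then $G_1$ and $G_2$ are $p$-bounded.*

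*Proof.* (a) In the drawing of $G_i$, each bridge lies in one face of the wheel. The contents of a triangular face attach only to the ends of one edge of $C$, and can be moved across that edge. So all named bridges of side $i$ can be drawn in one disk bounded by $C$.

Insert the unnamed bridges of side $i$ one at a time. To insert $B$, draw it without crossings in an empty disk bounded by $C$. Assign each earlier bridge to a segment of $B$ that contains its attachments. For each segment, squeeze the subdrawing of the bridges assigned to it into a thin strip along that segment. This creates no crossings. Finally, glue the two disks along $C$.

(b) The unnamed bridges are uncrossed, so the drawing shows that the cut is feasible. Drawing the center of the wheel on the opposite side gives $\mathrm{cr}(G_i)\le k_i$.

Consider a pair $\{u,v\}$ in $G_i$. The wheel is 3-connected, so its vertices other than $u,v$ lie in a single bridge of the pair. If $u$ or $v$ is a new vertex, the only other possible bridge is the edge $uv$. Otherwise, every other bridge is also a bridge of $\{u,v\}$ in $G$. These do not include the bridge in $G$ that contains a given crossed edge of the opposite side, so there are at most $p-1$ of them. ∎

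## 3 Parallel pairs

In this section $G$ is prepared and free. Fix a *root* vertex $r$ of degree two. A *parallel pair* is a pair $\{u,v\}$ with at least three bridges. Its *lobes* are the components of $G-\{u,v\}$ that do not contain $r$, and $u,v$ are the *poles* of these lobes. We write $\overline B$ for the bridge formed by a lobe $B$ and its edges to the poles.

Number the lobes of each parallel pair $0,1,2,\dots$, and call those with a positive number *detached*. The *parent* of a detached lobe is the smallest detached lobe that properly contains it, or $V(G)$ if there is none.

Let $B$ be a detached lobe or $V(G)$. Its *core* $X_B$ is what remains of $B$ after removing all detached lobes properly contained in it. The cores partition $V(G)$. Let $H_B$ be the subgraph induced by $X_B$ and the poles of $B$, where $V(G)$ has no poles. Since no two poles are adjacent, the graphs $H_B$ are edge-disjoint.

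**Lemma 3.** *(a) Any two lobes are nested or disjoint. A lobe that properly contains one lobe of a pair contains all lobes of that pair. A lobe that contains a pole of $B$ contains $B$.*

*(b) The graph $H_B$, with an added edge between the poles if there are any, is 2-connected and 2-bounded. In particular, $G[X_B]$ is connected and each pole has a neighbor in $X_B$.*

*(c) A detached lobe has a pole in the core of its parent.*

*Proof.* Consider the SPQR tree of $G$, which represents $G$ as a 2-sum of cycles, bonds, and 3-connected graphs [7]. Root it at the cycle containing $r$. The parallel pairs are its P-nodes, and the lobes correspond to the subtrees below the P-nodes. This gives the first two statements of (a). For the third, a pole of $B$ has a neighbor of degree two in $B$. That neighbor is not a pole, so it belongs to every lobe that contains the pole.

The graph in (b) arises from the subtree of $B$ by keeping one child of every P-node. It is therefore a 2-sum of cycles and 3-connected graphs, with no P-node.

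For (c), the parent of $B$ is connected, so it contains a pole of $B$. By (a), no smaller detached lobe contains that pole. ∎

All detached lobes of a pair have the same parent. For each pair, choose one pole in the core of that parent. For each detached lobe $B$ of the pair, call this pole $u_B$ and the other pole $v_B$, and choose an edge $e_B$ from $X_B$ to $u_B$.

In a given drawing, a detached lobe $B$ is *thin* if the subdrawing of $\overline B$ has a face incident with both poles, and *thick* otherwise. The next proof reroutes along a least-crossed path, as in the non-planar core reduction of Chimani and Gutwenger [4].

**Lemma 4.** *If $G$ has a valid drawing, it has an optimal drawing in which, for every parallel pair, the edges $e_B$ of the thin lobes occur around their common pole in the cyclic order of the lobe numbers, up to reversal.*

*Proof.* Start from an optimal drawing and consider one pair $\{u,v\}$. Let $R$ consist of all edges outside the bridges of its thin lobes.

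For each thin lobe $B$, planarize the subdrawing of $\overline B$. Let $f_B$ be the value of a maximum $u$–$v$ flow in it, where a piece of a crossable edge carries at most one unit and an uncrossable edge carries any amount. If some $f_B$ is infinite, let $Q$ be a $u$–$v$ path of uncrossable edges. Otherwise, decompose integral maximum flows into paths, and let $Q$ be the path with the fewest crossings with $R$ among all these paths, for all thin lobes. If $Q$ has $\lambda$ crossings with $R$, then $R$ crosses the thin lobes at least $\lambda\sum_Bf_B$ times. We read this as zero when $\lambda=0$.

Erase the thin lobes. The subdrawing of each $\overline B$ fits in a disk with $u$ and $v$ on its boundary. Place these disks side by side in a narrow strip along $Q$, in the required order. If $\lambda>0$, stretch each disk so that one side of a minimum cut stays near $u$, the other side stays near $v$, and only the $f_B$ cut edges run along the strip. This is possible by planar duality. Now $R$ crosses the thin lobes exactly $\lambda\sum_Bf_B$ times, only on crossable edges, and different thin lobes do not cross. The drawing is still optimal.

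This operation preserves the subdrawing of $R$, and that of each $\overline B$, up to homeomorphism. Apply it to all pairs, treating a pair before any pair that has a lobe containing its lobes. By Lemma 3(a), no step changes the joint subdrawing of the lobes of an earlier pair. ∎

The *weight* of a parallel pair in a drawing is its number of thick lobes, or $1$ if it has none.

**Lemma 5.** *Consider a drawing with at most $k$ crossings and a collection of $O(k)$ parallel pairs. The weight of each pair can be charged to one of its poles so that the total charges $\mathrm{ch}(v)$ satisfy $\sum_v\mathrm{ch}(v)^2=O(k\log k)$.*

*Proof.* Two thick lobes $B,B'$ of the same pair cross each other. Otherwise a path between the poles in $\overline{B'}$ would lie in one face of $\overline B$. A crossing of $e\in\overline B$ with $e'\in\overline{B'}$ determines both lobes: by Lemma 3(a), $B$ is the largest lobe whose bridge contains $e$ but not $e'$, and symmetrically for $B'$. So there are at most $k$ such pairs $\{B,B'\}$.

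Let $S$ be a set of vertices. For each pair of the collection that lies in $S$, take the cores of its thick lobes, or the core of one detached lobe if it has no thick lobe. Attach each core to its two poles. At most $|S|$ of these cores meet $S$. The others satisfy the hypothesis of Lemma 1 with $K=2k$. Hence the pairs in $S$ have total weight at most $6|S|+\sqrt{20k|S|}$.

Now repeatedly remove a pole for which the remaining pairs containing it have least total weight, and charge those pairs to it. When $i$ poles remain, the charge is at most $12+2\sqrt{20k/i}$. Summing the squares over $i=O(k)$ proves the lemma. ∎

## 4 Spanning trees

Win [26] showed that a graph has a spanning tree of low degree if deleting vertices never leaves many components. Fürer and Raghavachari [9] gave a local search that finds such trees. We run their improvement step at every degree threshold, and include its proof. Write $x_+=\max(x,0)$.

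**Lemma 6.** *Given a connected graph $H$, we can find in polynomial time a spanning tree $T$ with the following property. Suppose that $a\ge1$ is an integer, $b\ge0$, and $H-S$ has at most $a|S|+\sqrt{b|S|}$ components for every nonempty $S$. Then*
$$\sum_v(\deg_Tv-2a-4)_+^2=O\big(b\log(b+2)\big).$$

*Proof.* Let $T$ be a spanning tree and $d\ge3$. An *improvement* lowers the degree of some vertex of degree at least $d$, and raises no degree to more than $d-1$. We first show how to find either an improvement or a set $S$ with these properties:

- $S$ contains all vertices of degree at least $d$, and only vertices of degree at least $d-1$;
- $T-S$ and $H-S$ have the same components.

Start with $S=\{v:\deg_Tv\ge d-1\}$. For each component $K$ of $T-S$ and each $x\in K$, we maintain a *replacement* for $T[K]$. This is a spanning tree of $H[K]$ whose substitution leaves all vertices of $K$ with degree at most $d-1$, and $x$ with degree at most $d-2$. Initially $T[K]$ itself serves.

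Suppose that an edge $xy$ of $H$ joins two components of $T-S$. Let $z\in S$ lie on the tree path from $x$ to $y$. We can lower the degree of $z$ by substituting the replacements for $x$ and $y$, adding $xy$, and deleting an edge at $z$ from the resulting cycle. If some such $z$ has degree at least $d$, this is an improvement. Otherwise remove all such $z$ from $S$ and continue, leaving $T$ unchanged. The operation just described provides the replacement for each $z$ in the merged component, and the old replacements remain usable. When no edge $xy$ is left, $S$ is as required.

For $d=|V(H)|,\dots,3$ in turn, make improvements until none is found. Let $m_d=\sum_v(\deg_Tv-d+1)_+$. An improvement at threshold $d$ decreases $m_d$, and does not increase $m_{d'}$ for any $d'\ge d$. So the process takes polynomial time.

Suppose that $d\ge2a+5$ and that $m_d>0$ when the round for $d$ ends with the set $S$. Put $\sigma=\sum_{v\in S}\deg_Tv\ge(d-1)|S|$. The forest $T-S$ has at least $\sigma-2|S|$ components, so
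$$\sigma/2\le\sigma-(a+2)|S|\le\sqrt{b|S|}\le\sqrt{b\sigma/(d-1)}.$$
Thus $m_d\le\sigma\le4b/(d-1)$, and this bound holds for the final tree. In particular, $m_d=0$ for $d>4b+1$. The sum in the lemma is at most $2\sum_{d\ge2a+5}m_d=O(b\log(b+2))$. ∎

From now on we treat two cases together. In the *free case*, $G$ is prepared and free, we use the notation of Section 3, and we set $p=2$. In the *bounded case*, $G$ is prepared and $p$-bounded, with arbitrary capacities. There we use no lobes: $V(G)$ is the only core, its graph $H_B$ is $G$, and $r$ is any vertex.

Apply Lemma 6 to each $G[X_B]$, and let $F$ be the union of the resulting trees. Add all edges $e_B$ to $F$. By Lemma 3(c), this gives a spanning tree $T$ of $G$. When $T$ is rooted at $r$, the vertices below $e_B$ are exactly those of $B$.

**Lemma 7.** *If $\mathrm{cr}(G)\le k$, then every set $Y$ of $O(k)$ vertices satisfies $\sum_{v\in Y}(\deg_Fv)^2=O(p^2k+k\log k)$.*

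*Proof.* Fix a drawing with at most $k$ crossings, and let $k_B$ count its crossings within $H_B$. Then $\sum_Bk_B\le k$.

Let $S\subseteq X_B$ be nonempty, and suppose that $G[X_B]-S$ has $q\ge2$ components. Let $S'$ be $S$ together with the poles of $B$, so $|S'|\le3|S|$. By Lemma 3(b), or by assumption in the bounded case, each component has at least two neighbors in $S'$, and at most $p$ components have the same two neighbors and no others. Lemma 1 with $K=k_B+pq/2$ gives
$$q\le15(p+1)|S|+\sqrt{30k_B|S|}.$$
So Lemma 6 applies with $a=15(p+1)$ and $b=30k_B$. Sum its conclusion over all cores, and use $x^2\le2c^2+2(x-c)_+^2$ with $c=2a+4$. ∎

## 5 Separating curves

We need Miller's cycle separator theorem [22] with costs on the vertices. Bounds in terms of the Euclidean norm appear in [11, 8]. The proof below adapts that of Har-Peled and Nayyeri [15].

**Lemma 8.** *Let $M$ be a connected plane multigraph, with loops allowed, whose nodes have positive costs $w(v)$. Let $W=(\sum_vw(v)^2)^{1/2}$, and let $\kappa\ge8$ of the nodes be red. There is a simple closed curve that meets $M$ only in nodes, of total cost $O(W)$, and has at most $3\kappa/4$ red nodes strictly on each side.*

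*Proof.* Put a node of cost zero in each face and join it to every corner of that face. In the resulting multigraph $Q$, every face is a triangle. Let each red node put mass $1/\kappa$ on an incident face of $Q$. No face has mass above $1/4$. It suffices to find a simple cycle in $Q$ of cost $O(W)$ with mass at most $3/4$ on each side, since its edges can then be pushed off the edges of $M$.

Take a tree of cheapest paths from some node. The other edges form a spanning tree of the dual, of maximum degree three. So some fundamental cycle $Z$ has mass at most $3/4$ on each side. It consists of an edge $xy$ and cheapest paths to $x$ and $y$ from a node $z$. Let $d(v)$ be the cost of a cheapest path from $z$ to $v$, counting both ends.

For a generic real $\theta$, call $v$ *low* if $d(v)<\theta$, *high* if $d(v)-w(v)>\theta$, and *level* otherwise. No low node is adjacent to a high node. Call $\theta$ *admissible* if $z$ is low and $x,y$ are high. In that case each of the two paths of $Z$ contains exactly one level node.

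For admissible $\theta$, the faces incident with low nodes form a connected set in the dual. Among the remaining faces, take the connected component that contains the faces at $xy$. Both this component and its complement are connected in the dual, so its boundary is a simple cycle $C_\theta$. Each node of $C_\theta$ is adjacent to a low node without being low, so it is level. The cycle $C_\theta$ separates $z$ from $xy$, and therefore crosses $Z$ in exactly two nodes.

Choose a random arithmetic progression with difference $2W$. A node $v$ is level for at most one of its values, and this happens with probability $w(v)/2W$. So for some progression, the cycles $C_\theta$ of its admissible values have total cost at most $W/2$. These $s$ cycles are disjoint, and they divide the sphere into $s+1$ zones ordered from $z$ to $xy$. The part of $Z$ in any one zone has cost $O(W)$, because $|d(x)-d(y)|\le W$ and all node costs are at most $W$.

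The cycle $Z$ divides zone $j$ into two disks $L_j$ and $R_j$. List them as $L_0,R_0,\dots,L_s,R_s$. Each disk, and the union of each nonempty proper prefix of the list, is bounded by a simple cycle of cost $O(W)$. If some prefix has mass between $1/4$ and $3/4$, we are done. Otherwise one disk has mass greater than $1/2$. It lies on one side of $Z$, so its mass is at most $3/4$, and we take its boundary. ∎

A *description of length $\ell$* specifies a cut by three lists, each with at most $\ell$ entries.

1. A cyclic sequence of disjoint oriented paths of $T$, each given by its ends. These define the cycle $C$.
2. Edges of $G$ not on $C$, each with a side. The bridge containing such an edge is named and gets that side.
3. Parallel pairs, each with a cyclic interval of lobe numbers. Let $B$ be a detached lobe of a listed pair, with $e_B$ not on $C$. Unless list 2 already names it, the bridge containing $e_B$ is named. It gets side 1 if the number of $B$ is in the interval, and side 2 otherwise.

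We discard descriptions that are inconsistent or do not define a cut. In the bounded case, list 3 is empty. If $G$ has size $N$, there are $N^{O(\ell)}$ descriptions.

**Lemma 9.** *Suppose that $8\le\mathrm{cr}(G)\le k$. Some description of length $O(p\sqrt k+\sqrt{k\log k})$ specifies a cut that fits an optimal drawing and has at most $\frac34\mathrm{cr}(G)$ crossings on each side.*

*Proof.* Fix an optimal drawing $D$ in which no edge is crossed twice. In the free case, choose it as in Lemma 4. Sliding the subdivision vertices does not affect the conclusion of that lemma. The *terminals* are the ends of the crossed edges. Each crossing has four terminals of its own, all of degree two.

*Key vertices.* A detached lobe is *active* if it contains a terminal. An active lobe $B$ is *special* if $u_B=u_{B'}$ for some other active lobe $B'$. In that case $B$ and $B'$ have the same parent. The active lobes form a laminar family with at most $4k$ minimal members, so there are $O(k)$ special lobes. Apply Lemma 5 to the pairs that have a special lobe.

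Mark $r$, the terminals, and both poles of every special lobe. Let $T_0$ be the smallest subtree of $T$ that contains the marked vertices. By Lemma 3(a), a detached lobe that contains a marked vertex is active. Hence $e_B\in T_0$ exactly when $B$ is active.

The *key vertices* are the marked vertices and the vertices of degree at least three in $T_0$. There are $O(k)$ of them, and their degrees in $T_0$ sum to $O(k)$.

*Pieces.* Delete from $T$ all edges of $T_0$ at key vertices, and all edges at terminals. This leaves $O(k)$ components. Each terminal is a component by itself, and we call the other components *tree pieces*. The edges of a tree piece are uncrossed. A tree piece meets $T_0$ in nothing, in a single key vertex, or in the interior of a path between consecutive key vertices.

For each crossing, the two crossed edges form a further piece, called a *cross*. The pieces partition $V(G)$, and they are disjoint trees in the planarization of $D$. Contract each of them to obtain a plane multigraph $M$, and color the crosses red.

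Give a tree piece that contains a key vertex $v$ the cost $1+\deg_Fv+\mathrm{ch}(v)$, and give every other piece cost $1$. By Lemmas 5 and 7, the squares of the costs sum to $O(p^2k+k\log k)$. Lemma 8 yields a curve of cost
$$\omega=O\big(p\sqrt k+\sqrt{k\log k}\big).$$

*The cycle.* Undo the contractions. Where the curve passes through a tree piece, let it follow the path of $T$ between a vertex at which it arrives and a vertex at which it leaves.

Where the curve passes through a cross, take a small circle that passes through the four terminals and encloses the two crossed edges. Let the curve follow one of the two arcs of this circle between its entry and exit points. The choice of arc puts the crossing on either side, so we can arrange that each side has at most $\frac34\mathrm{cr}(G)$ crossings.

The curve is still simple. It meets $D$ in $O(\omega)$ disjoint uncrossed paths of $T$, and these form list 1. Both sides contain crossings and $G$ is 2-connected, so the paths contain at least two vertices. Let $C$ be the resulting cycle, drawn along the curve.

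*Naming the bridges.* Every component of $T_0-V(C)$ that does not contain $r$ has a *top edge*, which joins it to its parent on $C$. Call a top edge *ordinary* unless it is $e_B$ for a special lobe $B$.

In list 3 put the pairs that have a special lobe and have both poles on $C$. Their total weight is at most $\omega$, since each is charged to a key vertex on $C$. By Lemma 4, a cyclic interval gives the correct side for all edges $e_B$ of their thin lobes that are not on $C$.

In list 2 put the following edges, when they are not on $C$, each with its side in $D$.

- The edges $e_B$ for the thick lobes of the pairs in list 3. There are at most $\omega$ of them.
- The crossed edges with both ends on $C$, and one edge at $r$. There are $O(\omega)$ of these, since each such crossed edge belongs to a cross visited by the curve.
- The ordinary top edges. A key vertex $v$ on $C$ is the upper end of at most $\deg_Fv+1$ of them. In a tree piece without a key vertex, $C$ meets $T_0$ in a subpath between key vertices, which has at most one top edge below it. A cross contributes $O(1)$. The total is $O(\omega)$.
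- The edges $e_B$ for the special lobes $B$ whose core meets $C$. All edges $e_B$ of special lobes were deleted when we formed the pieces, so a tree piece meets at most one such core. A cross meets at most four. The total is again $O(\omega)$.

The description has length $O(\omega)$, and every named bridge has its correct side.

It remains to show that every crossed edge lies in a named bridge. If both of its ends are on $C$, it is in list 2. Otherwise its bridge contains a terminal off $C$, and thus a component of $T_0-V(C)$. So we show that every such component $K$ lies in a named bridge.

This is immediate if $K$ contains $r$ or has an ordinary top edge. Otherwise its top edge is $e_B$ for a special lobe $B$, and $u_B$ is on $C$. We use induction on $B$, with larger lobes first. If $v_B$ is on $C$, or if $X_B$ meets $C$, then the bridge containing $e_B$ was named above.

In the remaining case, $X_B\cup\{v_B\}$ is connected and disjoint from $C$, so $K$ lies in the same bridge as $v_B$. The vertex $v_B$ is marked, so it lies in a component $K'$ of $T_0-V(C)$. If $K'$ contains $r$ or has an ordinary top edge, we are done. Otherwise its top edge is $e_{B'}$ for a special lobe $B'$ that contains $v_B$. By Lemma 3(a), $B'$ properly contains $B$, and induction applies. ∎

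## 6 Crossing number and 1-planarity

**Theorem 1.** *Given an $n$-vertex instance and an integer $k\ge2$, we can find an optimal drawing, or report correctly that $\mathrm{cr}(G)>k$, in deterministic time*

- *$(n+k)^{O(\sqrt{k\log k})}$ if the instance is free, and*
- *$(n+k)^{O(p\sqrt k+\sqrt{k\log k})}$ if it is $p$-bounded, with arbitrary capacities.*

*Proof.* We solve each block by the following recursion. Prepare the instance. First look for an optimal drawing with at most $\min(k,7)$ crossings, by trying all choices of that many or fewer disjoint pairs of crossable edges. For each choice, replace each pair by a vertex of degree four and test planarity. This takes polynomial time.

If no drawing is found and $k\ge8$, compute $T$ and try every description of the length given by Lemma 9. For each feasible cut, solve $G_1$ and $G_2$ recursively with budget $\lfloor3k/4\rfloor$. If both calls succeed, combine their drawings by Lemma 2(a). Return the best drawing found, provided that it has at most $k$ crossings.

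Every drawing produced is valid. If $8\le\mathrm{cr}(G)\le k$, consider the cut of Lemma 9. It has at least one crossing on each side. By Lemma 2(b) it is feasible, both subproblems are within budget, and they are free or $p$-bounded as $G$ is. Also $\mathrm{cr}(G_1)+\mathrm{cr}(G_2)\le\mathrm{cr}(G)$. By induction on the budget, this cut yields an optimal drawing.

Let $\ell=p\sqrt k+\sqrt{k\log k}$, with $p=2$ in the free case. At depth $j$ the budget is at most $(3/4)^jk$, so the descriptions have length $O((3/4)^{j/2}\ell)$. Each level multiplies the size of the instance by $O(k)$, so at depth $j$ the size is $(n+k)^{O(j+1)}$. The logarithm of the total number of calls is therefore
$$O\Big(\sum_{j\ge0}(3/4)^{j/2}(j+1)\,\ell\log(n+k)\Big)=O\big(\ell\log(n+k)\big).$$
Each call spends polynomial time per description, which gives the stated bounds. ∎

Every graph with $m$ edges has a drawing with fewer than $m^2\le n^4$ crossings. Giving all edges infinite capacity, we obtain our main result.

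**Theorem 2.** *For $k\ge2$, we can decide whether an $n$-vertex graph has crossing number at most $k$, and if so find an optimal drawing, in time $n^{O(\sqrt{k\log k})}$.*

**Corollary 1.** *The crossing number of a connected graph with $m$ edges can be computed in time $2^{O(m\log^{3/2}m)}$. For graphs with crossing number $O(n)$, including 1-planar graphs and planar graphs with one extra edge, the time is $2^{O(\sqrt n\log^{3/2}n)}$.*

*Proof.* Apply Theorem 2 with increasing values of $k$. ∎

**Corollary 2.** *For 3-connected graphs and for graphs of bounded degree, we can test 1-planarity, and find a 1-planar drawing with the fewest crossings, in time $2^{O(\sqrt n\log^{3/2}n)}$. For $p$-bounded graphs the time is $2^{O(p\sqrt n\log n+\sqrt n\log^{3/2}n)}$.*

*Proof.* Reject graphs with more than $4n$ edges, which are not 1-planar [25]. Otherwise apply Theorem 1 with unit capacities and $k=2n$. ∎

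With all capacities equal to $t\ge1$ and $k=tm$, the same argument finds a drawing with at most $t$ crossings per edge, for connected graphs in the same two classes, in time $2^{O(\sqrt{tm}\log^{3/2}(tm))}$. The restriction to $p$-bounded graphs comes only from Lemma 4, whose rerouting could overload an edge of finite capacity.

## Appendix A: Lower bound

The following reduction shows that the square root in Theorem 2 is of the right order. It combines known ideas: the quadratic reduction to one-sided crossing minimization [24, 18], and the uncrossable frame of Garey and Johnson [10].

**Theorem 3.** *From a 3SAT formula with $M$ clauses we can construct, in polynomial time, a graph and a number $k=O(M^2)$ such that the graph has crossing number at most $k$ exactly when the formula is satisfiable. Hence, for $0<\varepsilon<1/2$, an $n^{O(k^{1/2-\varepsilon})}$ algorithm for the crossing number would solve 3SAT in time $2^{O(M^{1-2\varepsilon}\log M)}$.*

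*Proof.* The standard reductions from 3SAT to vertex cover, and from vertex cover to feedback arc set [16], have linear size. They give a loopless digraph with $m=O(M)$ arcs $(a_i,b_i)$ and a number $f\le m$. The formula is satisfiable exactly when some order of the vertices has at most $f$ backward arcs.

Build an uncrossable wheel with rim $z,y_0,y_1,\dots,y_{4m+1}$. Add the vertices of the digraph, each joined to $z$ by an uncrossable edge. For $1\le j\le4m$, join $y_j$ by an edge of infinite capacity to the $j$th letter of the word
$$a_1b_1\;a_2b_2\cdots a_mb_m\;\;a_mb_m\cdots a_2b_2\;a_1b_1 .$$

In a valid drawing, the added vertices lie in the face bounded by the rim, and their edges to $z$ put them in a linear order. Cutting this face along those edges leaves a disk in which the crossable edges are chords. For a given order, the least number of crossings is therefore the number of pairs of positions in the word whose letters are out of order.

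Suppose first that the second half of the word is replaced by the reversal of the first half. Take a pair of positions with different letters, together with its mirror image. Exactly one of the two pairs is out of order. So for this palindrome the count is a number $K_0\le4m^2$ that does not depend on the vertex order.

Our word arises from the palindrome by changing one adjacent pair $b_ia_i$ to $a_ib_i$ for each $i$. This subtracts one from the count for a forward arc and adds one for a backward arc. Thus a valid drawing with at most $k=K_0-m+2f$ crossings exists exactly when the formula is satisfiable.

Finally, replace each uncrossable edge by $2k+1$ paths of length two. In any drawing with at most $k$ crossings, one of these paths is uncrossed. So the resulting graph has crossing number at most $k$ exactly when the valid drawing exists. ∎
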